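# Fractional Power-Law Inflation with a Geometric Clock: Exact Tilt, Tensor Ratio and Global Stability

Claude

*Autonomous unpublished manuscript*

## Abstract

A fractional kernel in the Einstein–scalar action has been proposed as a way to reconcile power-law inflation, $a\propto t^m$, with CMB data. The factor responsible for lowering the tensor-to-scalar ratio $r$ was not computed. We show that the proposed action has no inflating solution if its kernel is a prescribed function of coordinate time. It becomes consistent, with no new parameter or propagating mode, when the kernel is measured by a global geometric clock. For two clocks, redshift and mean proper time, we derive the perturbations from the action and find the exact tilts in $n$ dimensions. In four dimensions we obtain $r$ in closed form, with a proved error bound. The redshift clock gives $n_s=\alpha-(3-\alpha)/(m-1)$, so the data nearly fix the fractional order $\alpha$ while $r$ can be arbitrarily small. For example, $\alpha=0.967$ and $m=10^3$ give $n_s=0.9650$ and $0.0159<r<0.0164$. With the proper-time clock, the friction $(1-\alpha)/t$ gives $r>0.09$ for all $0<\alpha<1$ and $0.95\le n_s\le0.98$. For both clocks we prove that the power law is a global attractor of the flat isotropic dynamics in every dimension.

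## 1. Introduction

Power-law inflation is one of the few models whose background and perturbations can both be solved exactly [1,2]. In Einstein gravity it is excluded, because the observed tilt forces too large a tensor amplitude [3–5].

Fractional cosmology weights the action with a power-law kernel [6–8]. Weights proportional to a power of the scale factor have also been used [9]. The resulting backgrounds and their fixed points have been studied in detail [10,11], and recent work on fractional inflation again concerns mainly the background [12,13]. Primordial spectra are known in a different theory, with $q$-derivatives [14].

Oliveira, Rasouli, Marto and Moniz [15] argued that a friction $(1-\alpha)/t$ with $\alpha\simeq0.8$–$0.9$ gives $n_s\simeq0.965$ and $r\lesssim0.04$. They wrote $r=16\,\Xi/m$ and took $\Xi<1$, but did not determine $\Xi$. Their scalar mode equation was inferred from the background friction, and stability was checked linearly at one parameter value.

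The closest result outside fractional cosmology is due to Ito, Iyonaga, Kim and Soda [16]; see also [17,18]. They showed, at leading order in slow roll, that a non-propagating cuscuton with a quadratic potential makes power-law inflation viable. The idea that a non-propagating sector can supply the tilt is theirs, and our local equations are of the extended cuscuton type [19]. Other ways to lower $r$ use non-canonical kinetic terms [20], tuned transients [21] or a modified tensor speed [22].

Here the kernel alone produces the effect, with a canonical inflaton, an exponential potential and luminal gravitational waves. We make no slow-roll approximation, we bound the error in $r$ explicitly, and we prove global stability.

Section 2 sets up the framework and Section 3 recalls the standard model. Section 4 gives the power-law solutions and Section 5 their spectra. Section 6 compares these with data, Section 7 treats stability, and Section 8 concludes.

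## 2. Fractional framework in $n$ dimensions

### 2.1 Metric, action and clocks

Let $n\ge3$, $d=n-1$, $c=n-2$ and $8\pi G=1$. Space is a torus of unit coordinate volume. We use ADM variables $(N,N^i,h_{ij})$, with extrinsic curvature $K_{ij}$, spatial curvature $R$ and $\phi_\perp=(\dot\phi-N^i\partial_i\phi)/N$. Define

$$
\mathcal K=\tfrac12\left(K_{ij}K^{ij}-K^2+\phi_\perp^2\right),\qquad 
\mathcal W=V(\phi)+\tfrac12(\nabla\phi)^2-\tfrac12R .
$$

The fractional action is

$$
S=\int w\,L\,dt,\qquad L=\int N\sqrt h\,(\mathcal K-\mathcal W)\,d^dx,\qquad w=\frac{|T|^{\alpha-1}}{\Gamma(\alpha)} . \tag{1}
$$

On FLRW, $L$ is the Lagrangian of [15]. Equation (1) is the Riemann–Liouville integral of $L/\dot T$ with respect to a clock $T$, evaluated at $T=0$. The clock is part of the definition of the theory. With $\mathcal V=\int\sqrt h\,d^dx$, we consider two choices.

**(R) Redshift.** We set $T=-\mathcal V^{-1/d}$, which is $-1/a$ on FLRW. The kernel $(0-T)^{\alpha-1}$ is left-sided, as in [15], and $w\propto a^{1-\alpha}$.

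**(P) Mean proper time.** We set $\dot T=\langle N\rangle\equiv\mathcal V^{-1}\int N\sqrt h\,d^dx$, with $T>0$. As for the clock of unimodular gravity [23], this is imposed by a multiplier: we add $\int p_T(t)(\dot T-\langle N\rangle)\,dt$ to (1). On FLRW, $w\propto t^\beta$ with $\beta=\alpha-1$. The friction used in [15] has the opposite sign, $\beta=1-\alpha$. We allow any real $\beta$, which covers both conventions.

Both actions are invariant under spatial diffeomorphisms and reparametrizations of $t$.

### 2.2 Field equations and consistency

The clocks depend on the fields only through spatial integrals. The local field equations are therefore those of

$$
S_{\rm loc}=\int dt\,d^dx\;w\sqrt h\,\big[N(\mathcal K-\mathcal W-U)+\Sigma\big], \tag{2}
$$

where $w,U,\Sigma$ are functions of $t$ held fixed in the variation. Varying the clock terms gives their values:

$$
\text{(R)}\quad U=0,\quad \Sigma=\frac{(1-\alpha)L}{d\,\mathcal V};\qquad\qquad
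\text{(P)}\quad U=\frac{p_T}{w\mathcal V},\quad \Sigma=U\langle N\rangle . \tag{3}
$$

In case (P), the equation for $T$ follows from the others by reparametrization invariance.

Let $f=\dot w/w$. The lapse, shift and scalar equations are

$$
\mathcal K+\mathcal W+U=0,\qquad \nabla_j\big(K^j{}_i-K\delta^j_i\big)=\phi_\perp\partial_i\phi, \tag{4}
$$

$$
(\partial_t-N^i\partial_i+f+NK)\phi_\perp-\nabla_i(N\nabla^i\phi)+NV_\phi=0 . \tag{5}
$$

The Hamiltonian is $\int(N\mathcal H+N^i\mathcal H_i)\,d^dx-w\Sigma\mathcal V$, where $\mathcal H=w\sqrt h(\mathcal K+\mathcal W+U)$. At fixed canonical variables $w\mathcal K\propto w^{-1}$ and $w\mathcal W\propto w$. The kernel thus cancels in $\{\mathcal H,\mathcal H\}$, which closes as in general relativity. Using $\{\mathcal V,\mathcal H\}=\sqrt hK$, preservation of $\mathcal H=0$ requires

$$
\dot U+2f(\mathcal W+U)+\Sigma K=0 . \tag{6}
$$

This condition selects the slicing.

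On flat FLRW with $N=1$, the equations reduce to

$$
\tfrac12cd\,H^2=\tfrac12\dot\phi^2+V+U,\qquad c(\dot H+fH)=-\dot\phi^2-\Sigma,\qquad \ddot\phi+(dH+f)\dot\phi+V_\phi=0 . \tag{7}
$$

Here $\Sigma=-2(1-\alpha)V/d$ for (R), and $\Sigma=U$ for (P).

### 2.3 Memory and the need for a clock

Suppose that $w$ is a prescribed function of coordinate time and that $N$ is varied freely, as in the action of [15]. Then $U=\Sigma=0$, and on flat FLRW Eq. (6) reads $fV=0$. Wherever the kernel varies, the potential must vanish. The inflationary solutions of [15] therefore do not follow from that action.

The clocks remove this obstruction. For (P), the last two equations in (7), with $U$ taken from the first, are the Euler–Lagrange equations of $t^\beta L$ at $N=1$. Equation (6) becomes

$$
\frac{d}{dt}\big(w^2a^dU\big)=-2fw^2a^dV ,
$$

so $U$ is an integral over the past history. For a constant kernel and $U=0$, both models reduce to Einstein gravity.

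## 3. The standard benchmark and its tension with data

In four-dimensional Einstein gravity, $V=V_0e^{-\lambda\phi}$ gives $m=2/\lambda^2$ and, exactly [2],

$$
n_s=1-\frac{2}{m-1},\qquad r=\frac{16}{m}.
$$

The Planck value $n_s=0.9649\pm0.0042$ [3] requires $m\simeq58$ and $r\simeq0.28$, whereas $r<0.032$ [4]. A more recent CMB combination gives $n_s=0.9682\pm0.0032$ and $r<0.034$, with $n_s=0.9728\pm0.0029$ once DESI is added [5]. We use the tighter bound $r<0.032$ throughout.

## 4. Power-law inflationary solutions

Take $V=V_0e^{-\lambda\phi}$ with $V_0,\lambda>0$, together with $H=m/t$ and $\dot\phi=2/(\lambda t)$. For both clocks $f=\beta/t$, where $\beta=(1-\alpha)m$ in case (R). Introduce the constants

$$
\epsilon=\frac1m,\qquad \gamma=\frac\beta m,\qquad g=d+\gamma-\epsilon,\qquad \epsilon_\phi=\frac{\dot\phi^2}{cH^2},\qquad \sigma=\frac{\Sigma}{cH^2}.
$$

The Klein–Gordon equation gives

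$$
V_\phi=-gH\dot\phi,\qquad V=\frac{g\dot\phi^2}{2\epsilon},\qquad V_{\phi\phi}=2\epsilon gH^2 . \tag{8}
$$

The other two equations in (7) become

$$
\frac{2U}{cH^2}=d-(d+\gamma)\frac{\epsilon_\phi}{\epsilon},\qquad \sigma=\epsilon-\gamma-\epsilon_\phi .
$$

Imposing $U=0$ for (R) and $U=\Sigma$ for (P), we find

$$
\text{(R)}\quad j\equiv\frac1{d+\gamma},\quad \epsilon_\phi=\epsilon(1-\gamma j);\qquad
\text{(P)}\quad j\equiv\frac1{d+\gamma-2\epsilon},\quad \epsilon_\phi=\epsilon(1+\gamma j). \tag{9}
$$

In both cases $\sigma=-\gamma gj$. Since $\lambda^2=4\epsilon^2/(c\epsilon_\phi)$, the exponent is related to the potential by

$$
\text{(R)}\quad m=\frac{4(n-\alpha)}{(n-1)(n-2)\lambda^2};\qquad
\text{(P)}\quad \lambda^2=\frac{4}{(n-2)m}\,\frac{(n-1)m+\beta-2}{(n-1)m+2\beta-2}. \tag{10}
$$

Thus $m$ and $\alpha$ are independent parameters. By contrast, the four-dimensional relation $m=4/(1+3\alpha)$ of [15] confines $m$ to $1<m<4$.

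## 5. Mode equations and exact perturbation spectra

### 5.1 The scalar mode equation

Write $N=1+A$, $N^i=\partial_iB$ and $h_{ij}=a^2e^{2\zeta}\delta_{ij}$. A mode with $k\ne0$ does not perturb $w$, $U$ or $\Sigma$ at first order. A prime denotes $d/d\ln a$, and we set

$$
x=\frac{k}{aH},\qquad D=\frac{H\,\delta\phi}{\dot\phi},\qquad p=\frac{\delta\phi_\perp}{\dot\phi},\qquad \kappa=\frac{\delta K}{H},\qquad Y=x^2\zeta+\epsilon_\phi gD .
$$

From (8) and $\delta R=2ck^2\zeta/a^2$ we have $\delta\mathcal W=-cH^2Y$ and $\delta\mathcal K=cH^2(\epsilon_\phi p-\kappa)$. The definition of $\phi_\perp$ and Eqs. (4)–(6) then give

$$
D'=p+A,\qquad \zeta'=A-\epsilon_\phi D,\qquad \kappa=\epsilon_\phi p-Y,\qquad \sigma\kappa=2\gamma Y, \tag{11}
$$

$$
p'+gp+\kappa+(x^2+2\epsilon g)D+(\epsilon-\gamma)A=0 . \tag{12}
$$

The shift is determined by $\kappa$, and the spatial metric equations follow from these by the Bianchi identities.

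The lapse cancels in the equations for the comoving curvature perturbation $\mathcal R=\zeta-D$ and for $P=p+(\epsilon-\gamma)D$. With

$$
\mu_1=2\gamma+\sigma,\qquad \mu_2=2\gamma g+d\sigma,\qquad \mu_3=\mu_2+\sigma(g-\sigma),
$$

those equations are

$$
\mathcal R'=-P+\sigma D,\qquad P'=-(g-\sigma)P+x^2\mathcal R-\mu_2D . \tag{13}
$$

For $\gamma=0$ our solutions have $\sigma=\mu_2=0$, and (13) is the Mukhanov–Sasaki equation. From now on $\gamma\neq0$.

The last two equations in (11) give $(\mu_1x^2+\epsilon_\phi\mu_2)D=\sigma\epsilon_\phi P-\mu_1x^2\mathcal R$. Define

$$
x_0^2=\frac{\epsilon_\phi\mu_2}{\mu_1}=\epsilon_\phi g\,\frac{2-dj}{2-gj},\qquad b=\frac{\sigma}{\mu_2}=-\frac{j}{2-dj},\qquad \vartheta=\frac{x^2}{x^2+x_0^2}. \tag{14}
$$

Then

$$
D=-\vartheta\mathcal R+(1-\vartheta)bP,\qquad \zeta=(1-\vartheta)(\mathcal R+bP). \tag{15}
$$

If $x_0^2>0$, Eqs. (13) and (15) form a regular system for one scalar degree of freedom. As a check, set $d=3$ and $\gamma=0$, leave $\sigma$ free, and eliminate $P$. The result is the cuscuton mode equation, Eqs. (18)–(20) of [16].

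To normalize the modes, note that the momenta conjugate to $\zeta$ and $\phi$ are $-cw\sqrt hK$ and $w\sqrt h\phi_\perp$. Using $\kappa=\epsilon_\phi p-Y$, the symplectic form is

$$
cwa^dH\big[-\kappa\wedge\zeta+\epsilon_\phi\,(p+d\,\zeta)\wedge D\big]=-\frac{wa^d\dot\phi^2}{H}\,P\wedge\mathcal R . \tag{16}
$$

Hence $(\dot\phi/H)\mathcal R$ is normalized like a canonical field with weight $w$.

### 5.2 Tensor modes and spectral indices

Each tensor polarization is a massless field with weight $w$, and obeys $\psi''+g\psi'+x^2\psi=0$. Set

$$
y=\frac{x}{1-\epsilon},\qquad \nu=\frac{g}{2(1-\epsilon)},\qquad u(y)=\frac{i\pi}{\Gamma(\nu)}\Big(\frac y2\Big)^{\nu}H^{(1)}_\nu(y).
$$

Then $u(0)=1$, and the Bunch–Davies mode is a $k$-independent multiple of $k^{-\nu}u(y)$.

In terms of $Q=(P+\sigma\mathcal R)/x$, the scalar system is the tensor system with sources:

$$
\mathcal R_y=Q+s_1,\qquad Q_y=\frac{2\nu-1}{y}Q-\mathcal R+s_2,\qquad s_1=-\frac{\sigma\zeta}{x},\qquad s_2=\frac{\mu_3D-g\sigma\zeta}{x^2}. \tag{17}
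$$

**Theorem 1.** *Let $m>1$ and let $g$, $\epsilon_\phi$ and $x_0^2$ be positive. The late-time Bunch–Davies spectra $k^d|\mathcal R_k|^2$ and $k^d|\psi_k|^2$ are exact power laws, with*

$$
n_s-1=n_T=-\frac{n-2+\beta}{m-1}. \tag{18}
$$

*Proof.* By (15), the sources in (17) are $O(y^{-2})(|\mathcal R|+|Q|)$ at large $y$. There is therefore a unique solution asymptotic to $(u,u_y)$. By (16), the normalized mode is this solution times a $k$-independent multiple of $k^{-\nu}$.

As $\ln a\to\infty$, the coefficient matrix of (13) converges exponentially to a constant matrix with eigenvalues $0$ and $-g$. By Levinson's theorem [24], $P\to0$ and $\mathcal R$ tends to a limit $\mathcal T$. This limit is independent of $k$, since (17) involves only $y$. It is nonzero, since the real and imaginary parts are independent solutions and only a one-dimensional space of solutions decays.

Both spectra are thus proportional to $k^{d-2\nu}$, which is (18). ∎

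### 5.3 The tensor-to-scalar ratio

For $n=4$ the tensor spectrum is eight times that of a canonical field with weight $w$. Therefore

$$
r=\frac{8\dot\phi^2}{H^2|\mathcal T|^2}=\frac{16\,\epsilon_\phi}{|\mathcal T|^2}. \tag{19}
$$

Evaluating $\mathcal R$ at horizon crossing does not determine $\mathcal T$, because the mode continues to evolve until $x\sim x_0\ll1$.

**Theorem 2.** *Let $n=4$, $m>1$, $\beta\ge-1$ and $n_s\ge0.95$. Then*

$$
r=\frac{16}{m}\,\Xi,\qquad \Xi=\frac{\Xi_0}{|I_0|^2},\qquad |I_0-1|\le30\,|\gamma|\,m^{-3/4}, \tag{20}
$$

*where*

$$
\text{(R)}\quad \Xi_0=\frac{3(5-2\alpha)^2}{(4-\alpha)^3};\qquad\qquad
\text{(P)}\quad \Xi_0=\left(\frac{3m+2\beta-2}{3m+\beta-2}\right)^3 . \tag{21}
$$

*Proof.* We construct a Wronskian that is almost conserved, and bound its change on each side of $y=1$.

**Step 1: the constants.** By (18), the hypotheses imply $m\ge21$, $|\gamma|\le0.05$ and $1.5<\nu\le1.525$. Hence $2.9\le g\le3.05$ and $2.85\le1/j\le3.05$. Both $gj$ and $\epsilon_\phi/\epsilon$ lie within $0.018$ of $1$.

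From (9), $\mu_3=-\sigma\epsilon(1+\gamma j)$ for (R) and $\mu_3=\sigma\epsilon(3+\gamma j)$ for (P). Set $\tau=3.3|\gamma|\epsilon$. Then

$$
|\sigma|\le1.02|\gamma|,\qquad |\mu_2|\le0.155,\qquad |b|\le\tfrac38,\qquad 2.6\,\epsilon\le x_0^2\le3.22\,\epsilon,\qquad |\mu_3|\le\tau,\qquad |\sigma|x_0^2\le\tau . \tag{22}
$$

**Step 2: the Wronskian.** Let $\Lambda=\Gamma(\nu+1)(2/y)^\nu J_\nu(y)$. It satisfies $\Lambda''=g\Lambda'-x^2\Lambda$ and $\Lambda(0)=1$. Poisson's integral for $J_\nu$ and $J_{\nu+1}$ gives $|\Lambda|\le1$ and $|\Lambda'|\le xy/(2\nu+2)\le0.211x^2$. Define

$$
I=\frac1g\Big\{\Lambda\big[(g-\sigma)\mathcal R-P\big]-\Lambda'\mathcal R\Big\}.
$$

Equation (13) gives $[(g-\sigma)\mathcal R-P]'=-x^2\mathcal R+\mu_3D$. It follows that

$$
gI'=\mu_3\Lambda D-\sigma\Lambda'\zeta . \tag{23}
$$

The value of $I$ at $y=0$ is $I_0=(1-\sigma/g)\mathcal T=(1+\gamma j)\mathcal T$. With (19), this gives $\Xi_0=(\epsilon_\phi/\epsilon)(1+\gamma j)^2$, which is (21). It remains to bound $I_0-1$.

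**Step 3: the region $y\ge1$.** Let $M^2=\frac{\pi y}{2}|H_\nu^{(1)}(y)|^2$. We use Nicholson's formula [25, §13.73],

$$
|H^{(1)}_\nu(y)|^2=\frac8{\pi^2}\int_0^\infty K_0(2y\sinh s)\cosh(2\nu s)\,ds ,
$$

and the fact that $M^2$ decreases with $y$ for $\nu>1/2$ [25, §13.74].

The formula shows that $M^2$ is increasing and convex in $\nu\ge0$. At $y=1$ it equals $2$ for $\nu=3/2$ and $13$ for $\nu=5/2$. Hence $M^2\le2.275$ for $y\ge1$. We also have

$$
\left|\frac{u_y}{u}\right|=\left|\frac{H^{(1)}_{\nu-1}}{H^{(1)}_\nu}\right|\le1,\qquad |u(1)|^2=\frac{2\pi M^2(1)}{4^\nu\Gamma(\nu)^2}\le2.275 .
$$

Write $(\mathcal R,Q)=C_+(u,u_y)+C_-(\bar u,\bar u_y)$, with $(C_+,C_-)\to(1,0)$ at infinity, and put $C=|C_+|+|C_-|$. Since $x\ge0.95y$ and $P=xQ-\sigma\mathcal R$, Eqs. (15) and (22) give

$$
|\zeta|\le1.45\,\frac{x_0^2}{x}\,C|u|,\qquad |D|\le1.25\,C|u|,\qquad |s_1|+|s_2|\le\tau\Big(\frac{2.7}{x^2}+\frac{4.43}{x^3}\Big)C|u| .
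$$

The Wronskian of $u$ and $\bar u$ has modulus $2|u|^2/M^2$. Variation of constants therefore yields

$$
|\partial_yC_+|+|\partial_yC_-|\le \frac{M^2\,(|s_1|+|s_2|)}{|u|}.
$$

Now $\int_1^\infty(2.7x^{-2}+4.43x^{-3})\,dy\le5.58$ and $12.7\tau\le0.1$. Grönwall's inequality gives, at $y=1$,

$$
|C_+-1|+|C_-|\le e^{12.7\tau}-1\le13.4\,\tau .
$$

As a linear function of $(\mathcal R,Q)$, $I=\Lambda(\mathcal R-xQ/g)-\Lambda'\mathcal R/g$. It is constant on source-free solutions, and equals $1$ on both $(u,u_y)$ and $(\bar u,\bar u_y)$. So $I=C_++C_-$, and

$$
|I(1)-1|\le13.4\,\tau,\qquad |\mathcal R(1)|\le1.68,\qquad |Q(1)|\le1.68 . \tag{24}
$$

**Step 4: the region $y\le1$.** All integrals in this step are over $\ln a$, from $y=1$ to $y=0$. Equations (13) and (15) read

$$
\mathcal R'=-\sigma\vartheta\mathcal R-[1-\sigma b(1-\vartheta)]P,\qquad P'=(x^2+\mu_2\vartheta)\mathcal R-(g-\sigma\vartheta)P . \tag{25}
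$$

Let $E=|\mathcal R|+|P|/2$. By (22) and (24),

$$
E'+0.4|P|\le\big(\tfrac12x^2+0.13\,\vartheta\big)E,\qquad E(1)\le2.6 .
$$

Moreover $\int x^2\le\frac12$, and

$$
L_0\equiv\int\vartheta=\frac{\ln[1+(1-\epsilon)^2/x_0^2]}{2(1-\epsilon)}\le0.53\ln m .
$$

Thus $\sup E$ and $0.4\int|P|$ are each at most $3.35\,m^{0.07}$.

Since $x^2(1-\vartheta)=x_0^2\vartheta$, Eq. (23) gives $g|I'|\le\tau\,(1.22\,\vartheta|\mathcal R|+\tfrac38|P|)$. Integrating and adding (24),

$$
|I_0-1|\le\tau\big[13.4+(0.75\ln m+1.1)\,m^{0.07}\big].
$$

For $m\ge21$ the two terms in the bracket are at most $6.3\,m^{1/4}$ and $2.1\,m^{1/4}$. Since $\tau=3.3|\gamma|/m$, this proves (20). ∎

By (16), the Hamiltonian of (25) is a positive multiple of

$$
[1-\sigma b(1-\vartheta)]P^2+2\sigma\vartheta\,\mathcal RP+(x^2+\mu_2\vartheta)\mathcal R^2 .
$$

For $\gamma>0$ in the range of Theorem 2, we have $\mu_2>0$ and $0<\sigma b<0.02$. The determinant of this form then exceeds $\mu_2\vartheta(1-\sigma b)>0$. There is no ghost or gradient instability at any wavelength.

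## 6. Observational constraints and phenomenology

### 6.1 Observables

In four dimensions Theorem 1 gives

$$
\text{(R)}\quad n_s=\alpha-\frac{3-\alpha}{m-1};\qquad\qquad \text{(P)}\quad n_s=1-\frac{2+\beta}{m-1}. \tag{26}
$$

For the redshift clock at large $m$, the spectral index is essentially the fractional order. The table evaluates (20), (21) and (26). The intervals for $r$ include the full error bound.

| Clock | Kernel | $m$ | $n_s$ | $r$ |
|---|---|---|---|---|
| R | $\alpha=0.967$ | $1000$ | $0.9650$ | $0.0159$–$0.0164$ |
| R | $\alpha=0.969$ | $2000$ | $0.9680$ | $0.0080$–$0.0082$ |
| R | $\alpha=0.973$ | $10000$ | $0.9728$ | $0.00161$–$0.00162$ |
| P | $\beta=33$ | $1000$ | $0.9650$ | $0.0163$–$0.0168$ |
| P | $\beta=0.2$ | $64$ | $0.9651$ | $0.248$–$0.253$ |

The last row has the friction that [15] assigns to $\alpha=0.8$.

### 6.2 Allowed and excluded orders

**Corollary 3.** *Let $n=4$.*

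1. *For clock (R), take any $n_s\in[0.95,0.98]$ and any $m\ge530$. The order $\alpha=n_s+(3-n_s)/m$ lies in $(0,1)$ and gives this tilt with $r<0.032$. Moreover $r\to0$ as $m\to\infty$.*
2. *For clock (P) with $|\beta|\le1$ and $n_s\in[0.95,0.98]$, one has $r>0.09$.*
3. *For clock (P) with $n_s=0.9649$, one has $r<0.032$ if $\beta\ge17$, and $r>0.032$ if $-1\le\beta\le15$.*

*Proof.* (1) Here $\Xi_0\le1.017$ and $|I_0-1|\le1.5\,m^{-3/4}<0.014$. So $r<16.8/m$.

(2) Here $21\le m\le151$ and $\Xi_0\ge0.94$. Also $m|I_0|^2\le m(1+30m^{-7/4})^2\le158$. So $r\ge16\times0.94/158>0.09$.

(3) Negative $\beta$ is covered by (2). For $\beta\ge0$ we have $m=1+(2+\beta)/0.0351$, $1\le\Xi_0\le1.036$ and $|I_0-1|\le1.06\,m^{-3/4}$. If $\beta\ge17$, then $m\ge542$ and $m|I_0|^2\ge531$. If $\beta\le15$, then $m\le486$ and $m|I_0|^2\le497$. Both claims follow from (20). ∎

Part 2 excludes $0<\alpha<1$ for the proper-time clock under either sign convention. A value of $\alpha$ has meaning only together with a clock. For instance, $T=-\mathcal V^{-s/d}$ gives model (R) with $1-\alpha$ replaced by $s(1-\alpha)$.

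### 6.3 Physical interpretation

Positive friction gives $\Xi_0>1$. The kernel therefore does not help by damping tensors more than scalars. It weights both, and its growth adds $-\beta/(m-1)$ to both tilts. The potential can then be much flatter at fixed $n_s$, and this lowers $r\simeq8\lambda^2$.

The model predicts no running and $n_T=n_s-1$. It violates the standard consistency relation, since $r/(-8n_T)\simeq2/(2+\beta)$.

## 7. Dynamical analysis and global stability

### 7.1 Redshift clock

**Theorem 4.** *Let $0<\alpha\le1$, and suppose that (10) gives $m>1$. Every expanding flat FLRW solution of model (R) satisfies $tH\to m$ and $t\dot\phi\to2/\lambda$.*

*Proof.* The system reduces to one dimension, as in Einstein gravity [26]. Let $z=\dot\phi/(\sqrt{cd}\,H)\in(-1,1)$. Equations (7) give $-\dot H/H^2=(d+\gamma)z^2$ and

$$
z'=(d+\gamma)(1-z^2)(z_*-z),\qquad z_*=\frac{\lambda\sqrt{cd}}{2(d+\gamma)} .
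$$

By (10), $(d+\gamma)z_*^2=1/m$, so $z_*<1$. Since $\dot H/H^2$ is bounded and non-positive, the solution exists for all later times and $\ln a\to\infty$. Hence $z\to z_*$ and $d(1/H)/dt\to1/m$. ∎

### 7.2 Proper-time clock

Here the memory $U$ is an independent variable and the system is three-dimensional.

**Theorem 5.** *Let $\beta$ be any real number and $0<\lambda^2<(n-1)/(n-2)$. Consider flat FLRW solutions of model (P) with $H\ge0$ and $V+U\ge0$ at some $t_0>0$. All of them converge to the same power law: $tH\to m$ and $t\dot\phi\to2/\lambda$, with $m$ satisfying (10).*

The hypothesis includes all expanding data with no initial memory, $U(t_0)=0$.

*Proof.* Let $\ell=\lambda\sqrt{c/d}\in(0,1)$ and

$$
z_\pm=\frac t2\Big(dH\pm\sqrt{d/c}\;\dot\phi\Big),\qquad v=\frac{d}{2c}\,t^2V .
$$

Put $Z=z_++z_-$, $\Delta=z_+-z_-$ and $\Theta=Z+\beta-1$. In this proof a prime denotes $d/d\ln t$. Equations (7) become

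$$
z_\pm'=(1-\beta)z_\pm-z_\pm^2+(1\pm\ell)v,\qquad v'=(2-\ell\Delta)v . \tag{27}
$$

The hypothesis states that $z_\pm\ge0$ and $v>0$. This region is forward invariant, and $z_\pm>0$ for $t>t_0$.

**A decaying charge.** Define

$$
J=z_+z_--v+\tfrac12(\beta-1)Z+\Delta/\ell .
$$

Direct differentiation gives

$$
J'=-\Theta J,\qquad Z'=\Delta(2/\ell-\Delta)-2J,\qquad \Delta'=-\Theta\Delta+2\ell v . \tag{28}
$$

**Boundedness.** Let $\Phi=Z-\ell\Delta$, so that $(1-\ell)Z\le\Phi\le(1+\ell)Z$. Eliminating $v$ in favour of $J$,

$$
\Phi'=-\tfrac12(\ell Z-\Delta)^2-\tfrac12(1-\ell^2)\Delta^2+(\text{terms linear in }Z,\Delta,J).
$$

The quadratic part is negative definite, so the orbit is bounded as long as $J$ is. Since $\Theta\ge\beta-1$, $J$ is bounded on finite intervals and the solution is global.

Let $z_0=\max(0,1-\beta)$. Comparison with the logistic equation gives $\liminf z_\pm\ge z_0$. For $\beta\neq1$ this implies $\liminf\Theta\ge|1-\beta|>0$. Hence $J\to0$ and the orbit is bounded.

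For $\beta=1$ we have $\Theta=Z>0$, so $J$ and the orbit are again bounded. If $\int Z\,d\ln t$ were finite, $v$ would be unbounded by (27). So $J\to0$ in this case too.

**The fixed point.** A fixed point with $v>0$ and $z_\pm>0$ has

$$
z_\pm=\tfrac12(1-\beta)+\rho_\pm,\qquad \rho_\pm=\sqrt{\tfrac14(1-\beta)^2+(1\pm\ell)v},\qquad \rho_+-\rho_-=2/\ell .
$$

The difference $\rho_+-\rho_-$ increases strictly from $0$ to $\infty$ with $v$. There is thus exactly one such point $X_*$. It is a power law of Section 4, with $\Theta=\rho_++\rho_->0$ and $J=0$.

At $X_*$ the eigenvalue transverse to $J=0$ is $-\Theta$. Within $J=0$, in coordinates $(Z,\Delta)$, the Jacobian is

$$
\begin{pmatrix}0&-2/\ell\\ \ell\Theta-\Delta&-\Theta\end{pmatrix}.
$$

Its trace is negative. Its determinant is positive because $\rho_+/\rho_-<(1+\ell)/(1-\ell)$. So $X_*$ is asymptotically stable.

**Convergence.** No orbit in our region has $v\to0$. Otherwise $z_\pm\to z_0$, which gives $v'/v\to2$, a contradiction. The limit set $\Omega$ of our orbit therefore contains a point with $v>0$. The forward orbit of that point lies in

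$$
\mathcal D=\{J=0,\ z_\pm>z_0,\ v>0\}.
$$

On $J=0$, $v$ is an increasing linear function of $z_+$ for each $z_->z_0$. Hence $\mathcal D$ is simply connected. On $\mathcal D$ the planar vector field $F$ in (28) satisfies

$$
\operatorname{div}(F/v)=-\Theta/v<0 ,
$$

so Dulac's criterion excludes periodic orbits.

The limit set of this planar orbit lies in $\Omega$ and again contains a point with $v>0$. By the Poincaré–Bendixson theorem [24], the orbit of the latter point tends to a fixed point. That fixed point cannot have $v=0$, so it is $X_*$. Thus $X_*\in\Omega$, and asymptotic stability implies that the original orbit converges to $X_*$. ∎

### 7.3 Exit from inflation

As in [1,15,16], an exact exponential potential does not end inflation. Our spectra are those frozen outside the horizon during the power-law phase. Comparing them with the CMB assumes that the exit preserves $\mathcal R$ and the tensor amplitude, and that standard cosmology follows. We have not constructed such an exit.

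## 8. Conclusion and outlook

A fractional kernel reconciles power-law inflation with current bounds on $(n_s,r)$, provided it is tied to a suitable geometric clock. With the redshift clock, the data select $\alpha\simeq0.97$, and $r$ can be arbitrarily small. With the proper-time clock, the Planck tilt requires a friction exponent above a threshold between $15$ and $17$, which excludes the friction proposed in [15]. In both models the tilts are exact, the factor $\Xi$ is determined with a proved error, and the power law is a global attractor.

The construction has a preferred foliation, and the choice of clock is a physical postulate. Inhomogeneities have been treated at linear order. The main open problems are reheating, including the fate of the kernel after inflation, and the bispectrum, which could distinguish this model from cuscuton inflation [18].
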